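# A cube-root law for the current jump in overheated insulating films

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overheating theory of giant current jumps in disordered films confines the switching voltages to a bistability interval, whose upper end grows as the square root of the Ohmic resistance $R$. We locate the jumps inside this interval by letting the electron temperature vary in space, with heat conduction obeying the Wiedemann–Franz law. We prove that the high-resistance state survives up to a voltage of order $R^{1/3}$, for contacts of any shape and for any voltage sweep. A matched asymptotic expansion shows that a sharp contact destroys this state on the same scale, and gives the threshold in closed form. The jump is the escape of a thin hot filament from the contact, and it occurs exponentially far below the limit of local stability.

---

At low temperatures, insulating films of InO, TiN and YSi switch between a high-resistance (HR) and a low-resistance (LR) state [1–4]. The current jumps up by several orders of magnitude at a voltage $V_{\rm HL}$, and falls back at $V_{\rm LH}<V_{\rm HL}$. Altshuler, Kravtsov, Lerner and Aleiner [5], following Ref. [6], explained this by electron overheating. They balanced Joule heating against phonon cooling in a uniform film with $R\propto\exp(\Delta/T)$, $k_B=1$, and found

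$$V^<<V_{\rm LH}<V_{\rm HL}<V^>,\qquad V^>\propto R^{1/2}. \tag{1}$$

Here $R$ is taken at the phonon temperature $T_{\rm ph}$, while $V^<$ hardly depends on $T_{\rm ph}$. The interval is thus exponentially wide. The position of the jumps inside it was left open, and the measured $V_{\rm HL}$ was noted to grow on cooling more slowly than $V^>$.

Later work measured the electron temperature [7], refined the cooling power [8] and treated suspended films [9], all with a uniform heat balance. Steps in the $I$–$V$ curves point to nonuniform current [10]. Filaments that already join the contacts have long been understood [11–13]. A recent theory of switching takes the filament to be uniform along the current and recovers the square-root law for the onset [14]. Nucleation has been studied for current perpendicular to a film [15,16], where neighboring regions are not in series.

In this Letter we find the voltage at which a filament can grow from one contact to the other. Its activation energy is $\Delta/3$, in place of $\Delta/2$. We assume that

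1. the assumptions of Ref. [5] hold locally, so that the electrons have a temperature $T(\mathbf r,t)$ which fixes their conductivity and cooling power;
2. the electronic heat conductivity is $\kappa=\mathcal LT\sigma$, with a constant Lorenz number $\mathcal L$;
3. the film is homogeneous and thermal noise is negligible.

The lower bound on $V_{\rm HL}$ is a theorem about this model. The matching formula, Eq. (13), is derived by an asymptotic expansion which assumes that a single straight filament forms. We have not proved that formula for the full equations.

*Phenomenological analysis* – All quantities refer to unit area of the film. The temperature and the potential $\varphi$ obey

$$C_0T\,\partial_tT=\nabla\!\cdot(\kappa\nabla T)+\sigma|\nabla\varphi|^2-Q,\qquad \nabla\!\cdot(\sigma\nabla\varphi)=0, \tag{2}$$

with $\sigma=\sigma_0{\rm e}^{-\Delta/T}$, $Q=\Sigma(T^\beta-T_{\rm ph}^\beta)$ and $\beta\ge3$. Free edges pass neither charge nor heat. The contacts are equipotential, and either reflect heat or are held at $T_{\rm ph}$. We take $T\ge T_{\rm ph}$ initially, and the maximum principle preserves this.

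Let the film contain a rectangle $0<x<L$, $0<y<W$, with free edges at $y=0,W$, which is the only connection between the contacts. The rest of the geometry is arbitrary. Put $\sigma_{\rm ph}=\sigma(T_{\rm ph})$, $g=\sigma_{\rm ph}W$, $R=L/g$, and

$$\lambda=\frac{\Delta}{T_{\rm ph}},\quad Q_0=\beta\Sigma T_{\rm ph}^\beta,\quad \varepsilon_0^2=\frac{\mathcal LT_{\rm ph}^3}{\Delta},\quad V_*=(\varepsilon_0Q_0L^2R)^{1/3}. \tag{3}$$

In this notation Ref. [5] gives $(V^>)^2=Q_0LWR/({\rm e}\lambda)$ for $\lambda\gg1$. We write $E^{<,>}=V^{<,>}/L$. The overheating of the whole film is measured by

$$N=\int(\tau-1)^2\,d^2r,\qquad \tau=T/T_{\rm ph}.$$

**Theorem.** Define

$$\bar V=0.14\,\lambda^{-1/6}V_*,\qquad \bar E=\frac{\bar V}{L},\qquad \bar N=\frac{\varepsilon_0L}{30\bar E\sqrt\lambda}. \tag{4}$$

Suppose that $\lambda\ge16/3$, $\;216\,\sigma_{\rm ph}{\rm e}^{\lambda/4}\bar E^2\le Q_0$, and $\bar EW\sqrt\lambda\ge\varepsilon_0$. If $|V(t)|\le\bar V$ and $N(0)\le\bar N$, then $N(t)\le\bar N$ at all times. Moreover, the long-time average of the dissipated power is at most $12\bar V^2/R$.

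The three conditions hold in any given sample at low enough $T_{\rm ph}$. Indeed, up to powers of $\lambda$, we have $\bar E\propto{\rm e}^{\lambda/3}$ and $\sigma_{\rm ph}{\rm e}^{\lambda/4}\bar E^2\propto{\rm e}^{-\lambda/12}$. Since $\bar N$ is exponentially small, the LR state is never reached, and $V_{\rm HL}\ge\bar V$. This bound exceeds the one in Eq. (1) exponentially.

*Proof.* Multiply the heat equation by $1-1/\tau$, which lies in $[0,1)$, and integrate over the film. The boundary terms vanish. The heating term is at most the total dissipated power $P$. The conduction term gives the loss

$$\frac{\kappa T_{\rm ph}}{T^2}|\nabla T|^2=\frac{4\mathcal LT_{\rm ph}T^3}{\Delta^2}|\nabla\sqrt\sigma|^2\ge\frac{4\varepsilon_0^2}{\lambda}|\nabla\sqrt\sigma|^2 .$$

For $\beta\ge3$ the function $\tau^{\beta-1}-1/\tau$ is convex on $\tau\ge1$, so it is at least $\beta(\tau-1)$. The cooling term therefore gives a loss of at least $Q_0(\tau-1)^2$. With $D=\int|\nabla\sqrt\sigma|^2d^2r$, we obtain

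$$\tfrac12C_0T_{\rm ph}^2\,\dot N\le P-Y,\qquad Y=Q_0N+4\varepsilon_0^2D/\lambda . \tag{5}$$

We now bound $P$ for $N\le\bar N$. Let $\sigma_1=\sigma(4T_{\rm ph}/3)=\sigma_{\rm ph}{\rm e}^{\lambda/4}$ and $f=\max(\sqrt\sigma-\sqrt{\sigma_1},0)$. The function $\sqrt{\sigma(T)}$ is convex for $T\le\Delta/4$, and hence for $\tau\le4/3$. It follows that for all $\tau\ge1$

$$\sqrt\sigma\le\sqrt{\sigma_{\rm ph}}+3\sqrt{\sigma_1}\,(\tau-1)+f. \tag{6}$$

On a cross-section of the rectangle define

$$n(x)=\int(\tau-1)^2dy,\qquad d(x)=\int(\partial_y\sqrt\sigma)^2dy,\qquad \Gamma(x)=\int\sigma\,dy .$$

By Markov's inequality there is a set $X$ of values of $x$, of measure $L/2$, on which $n\le2N/L$. On these cross-sections the set where $f>0$ has length

$$w\le9n\le18\bar N/L\le0.6\,W .$$

Each of its intervals thus has an end at which $f=0$, and Poincaré's inequality gives $\int f^2dy\le(2w/\pi)^2d$. Squaring Eq. (6), we find on $X$

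$$\Gamma\le3\left[g+9\sigma_1n+(36N/\pi L)^2\,d\right].$$

The true potential minimizes the dissipation. Take a trial potential that depends only on $x$, with slope $2V/L$ on $X$ and zero slope elsewhere. Then

$$\begin{aligned}P\le4\bar E^2\!\int_X\Gamma\,dx&\le\frac{6\bar V^2}{R}+108\,\sigma_1\bar E^2N+12\Big(\frac{36\bar EN}{\pi L}\Big)^2D\\&\le\frac{6\bar V^2}{R}+\frac Y2 .\end{aligned} \tag{7}$$

The last step uses the second condition of the theorem and $12(1.2/\pi)^2<2$.

Equations (5) and (7) give $\tfrac12C_0T_{\rm ph}^2\dot N\le6\bar V^2/R-Q_0N/2$. At $N=\bar N$ the right side is negative, because $360\times0.14^3<1$. Hence $N$ cannot cross $\bar N$. Eliminating $Y$ between the same two equations gives $P\le12\bar V^2/R-\tfrac12C_0T_{\rm ph}^2\dot N$, whose time average is the second statement. ∎

The proof needs only $\kappa\ge\mathcal LT\sigma$, so it also covers any additional channel of heat conduction.

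*Hot filament* – To see how the scale $V_*$ is reached, consider a filament that lies along the free edge $y=0$ in a longitudinal field $E$. Its temperature has a maximum at the edge and decays to the HR value $T_{\rm c}$. The first integral of Eq. (2) is [12]

$$(\kappa\,\partial_yT)^2=2\int_{T_{\rm c}}^{T}\kappa\,(Q-\sigma E^2)\,dT' .$$

Let $E^<\ll E\ll E^>$, and let $T_f$ be the middle, unstable root of $\sigma E^2=Q$. The current flows where $\sigma\sim\sigma(T_f)$. There $T$ differs from $T_f$ by an amount of order $T_f^2/\Delta$. With relative error $O(1/\lambda)$ we may thus set $Q=Q_f\equiv Q(T_f)$ and $\kappa\,dT=\varepsilon^2d\sigma$, where $\varepsilon^2=\mathcal LT_f^3/\Delta$. The first integral becomes $\varepsilon^2(\partial_y\sigma)^2=2Q_f\sigma-E^2\sigma^2$, so that

$$\sigma=\frac{Q_f}{E^2}\Big(1+\cos\frac{Ey}{\varepsilon}\Big),\qquad 0<y<\frac{\pi\varepsilon}{E}. \tag{8}$$

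The filament carries the current $i=E\int\sigma\,dy=q/E^2$. Its characteristic is therefore

$$E=F(i)=\sqrt{q/i},\qquad q=\pi\varepsilon Q_f . \tag{9}$$

The parameter $q$ depends on $E$ only logarithmically and is constant to the same accuracy.

A growing filament must be fed through the cold film, which supplies a current $gE$. Equating this to $q/E^2$ gives $E\propto R^{1/3}$. At such fields there are two exponentially small parameters. Up to powers of $\lambda$,

$$E/E^>\propto{\rm e}^{-\lambda/6},\qquad \varepsilon/EW\propto{\rm e}^{-\lambda/3}.$$

The first makes the film outside the filament Ohmic. The second makes the filament slender. Longitudinal heat flow and heating by the transverse current can then be neglected, and Eq. (9) holds at each $x$.

Broad hot regions need not be considered. A region much wider than its thermal diffusion length must lie on a stable branch of the uniform solution, since the middle branch breaks into filaments [11,12]. A broad LR region would need far more than the available current, $gE\propto{\rm e}^{-2\lambda/3}$.

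Equation (9) fails near the tip, where $i\sim q/(E^>)^2$ and the field reaches $E^>$, the most that the cold film can sustain. We describe this by a smooth cutoff, with $F(0)=0$ and $0\le F\lesssim E^>$. Only

$$U(i)=\int_0^iF(i')\,di'$$

will enter the threshold. The cutoff changes $U=2\sqrt{qi}$ by a relative amount of order $E/E^>$, so its form is immaterial.

*Switching voltages* – Take a strip with $L\gg W$, and let one contact touch the edge $y=0$ along $x<0$. At the end of this contact the Ohmic field diverges as $r^{-1/2}$. It exceeds $E^>$ there, and a filament starts along the edge $x>0$.

Introduce the stream function, $\mathbf j=(\partial_y\chi,-\partial_x\chi)$. Then $i(x)=\chi(x,0)$ is the current in the contact or in the filament. At total current $I$, continuity of the tangential field gives

$$\nabla^2\chi=0,\qquad \chi(x,W)=I,\qquad \partial_y\chi(x,0)=\sigma_{\rm ph}\,\theta(x)F\big(i(x)\big), \tag{10}$$

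where $\theta$ is the step function and $0\le\chi\le I$. This resembles a crack with a cohesive zone, an analogy known in dielectric breakdown [17].

For $x>0$, the solutions independent of $x$ are linear in $y$. They correspond to the stationary points of

$$\Phi(i)=\frac{(I-i)^2}{2g}+U(i). \tag{11}$$

The smallest of these, $i_{\rm c}\approx0$, is the HR state. The filament has finite length if $i(x)\to i_{\rm c}$ as $x\to+\infty$.

**Criterion.** Problem (10) has a solution with a finite filament if $i_{\rm c}$ is the unique global minimum of $\Phi$ on $[0,I]$. It has none if $\Phi(i_1)<\Phi(i_{\rm c})$ for some $i_1\in(i_{\rm c},I)$.

*Proof.* Equation (10) is the Euler–Lagrange equation of

$$\mathcal F=\int dx\left\{\int_0^W\frac{|\nabla\chi|^2}{2\sigma_{\rm ph}}\,dy+\theta(x)\,[U(i)-\Phi(i_{\rm c})]\right\}.$$

For $x>0$ the expression in braces is at least $\Phi(i)-\Phi(i_{\rm c})$. In the first case it is therefore nonnegative for all $x$. Also, $\mathcal F$ is finite on any smooth interpolation over a finite length between $\chi=I$ and the HR state. A minimizer thus exists, and finiteness of $\mathcal F$ forces $i\to i_{\rm c}$.

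For the second statement, suppose that a solution with a finite filament exists. We first replace it by a monotone one, using the standard iteration [18]. Start from $\chi_0=Iy/W$. Let $\chi_{k+1}$ be the bounded harmonic function that equals $I$ at $y=W$ and satisfies

$$(K-\partial_y)\chi_{k+1}=K\chi_k-\sigma_{\rm ph}\theta(x)F(\chi_k)\quad\text{at }y=0,$$

with $K>\sigma_{\rm ph}\max|F'|$. The right side increases with $\chi_k$ and does not increase with $x$. By the maximum principle, the iterates increase with $k$, stay below the given solution, and do not increase with $x$. Their limit $\chi$ solves Eq. (10). It tends to $I$ as $x\to-\infty$ and to the HR state as $x\to+\infty$, and $\chi_x<0$ inside the strip.

Next we use the path-independent integral of fracture mechanics [19]; a related argument for boundary reactions appears in Ref. [20]. Since $\chi$ is harmonic, the form

$$\omega=\frac{(\chi_y^2-\chi_x^2)\,dy+2\chi_x\chi_y\,dx}{2\sigma_{\rm ph}}$$

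is closed. It vanishes along the upper edge and equals $\theta(x)F(i)\,di$ along the lower edge. At the origin $\nabla\chi$ is at most logarithmically singular, so this point contributes nothing.

Let $\eta(y)=i_1+(I-i_1)y/W$. By monotonicity, the equation $\chi=\eta$ defines a curve $\mathcal C$ across the strip, which is a graph over $y$ and starts where $i=i_1$. Integrate $\omega$ around the part of the strip to the right of $\mathcal C$. The lower edge contributes at least $U(i_{\rm c})-U(i_1)$, and the cross-section at infinity contributes $(I-i_{\rm c})^2/2g$. Hence

$$\Phi(i_{\rm c})-U(i_1)\le\int_{\mathcal C}\omega .$$

On $\mathcal C$ we have $\chi_x\,dx=(\eta'-\chi_y)\,dy$, so that

$$2\sigma_{\rm ph}\,\omega=\left[\eta'^2-(\eta'-\chi_y)^2-\chi_x^2\right]dy\le\eta'^2\,dy .$$

Thus $\int_{\mathcal C}\omega\le(I-i_1)^2/2g$, and $\Phi(i_{\rm c})\le\Phi(i_1)$. This contradicts the assumption. ∎

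The minimizers of $\mathcal F$ are also stable in time, to the accuracy of Eq. (8). A cross-section of the filament evolves by

$$C_f\,\partial_t\ln\sigma=\varepsilon^2\partial_y^2\sigma+E^2\sigma-Q_f,\qquad C_f=C_0T_f^3/\Delta .$$

At fixed $E$ its only growing mode is $\delta\sigma\propto\sigma$, because the next mode is the odd translation mode. The other modes are orthogonal to $\sigma$ with weight $1/\sigma$. They leave $\Gamma=\int\sigma\,dy$ unchanged and do not act on the field.

Multiplying the linearized equation by $\sigma$ and integrating gives $C_f\partial_t\delta\Gamma=Q_f(\delta\Gamma+3\Gamma\,\delta E/E)$. The cold film responds with $\delta E=-\hat Z\delta i$, where $\hat Z$ is symmetric and positive. Using $i=\Gamma E$ and $F'=-1/2\Gamma$, we find

$$C_f(\Gamma^{-1}+\hat Z)\,\partial_t\delta i=-2Q_f(\hat Z+F')\,\delta i .$$

The operator $\hat Z+F'$ is the second variation of $\mathcal F$, so a minimizer has no growing mode.

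The filament therefore stays finite until $\Phi(i)=\Phi(0)$ is first met at some $i>0$. This is an equal-area rule between the filament characteristic and the load line $(I-i)/g$ of the cold film. It gives

$$I_{\rm HL}=\min_i\left[\frac i2+\frac{gU(i)}{i}\right]=3\Big(\frac{qg^2}{2}\Big)^{1/3}. \tag{12}$$

The minimum is at $i=2I_{\rm HL}/3$. For $L\gg W$, a finite filament changes the resistance by a small fraction. The largest voltage on the HR branch is then $I_{\rm HL}R$, that is,

$$\boxed{\;V_{\rm HL}=3\left(\frac{\pi}{2}\,\varepsilon\,Q_f\,L^2R\right)^{1/3}\;} \tag{13}$$

Here $\varepsilon$ and $Q_f$ are evaluated at $E\sim V_{\rm HL}/L$. The corrections vanish as $1/\lambda\to0$ and $W/L\to0$. Equation (13) and the bound (4) differ only by a constant and the factor $\lambda^{1/6}$.

Above this voltage the filament crosses the sample. It then carries more than the current $q/E^2$ of the unstable profile (8) at $E=V/L$, and it broadens into the LR state.

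The return jump follows from the usual theory of fronts [12,13]. A wall parallel to the current is at rest at the field $E_M$ where $\int\kappa(\sigma E^2-Q)\,dT=0$, the integral running between the two stable roots. The LR state advances for $E>E_M$. In this picture $V^<\le V_{\rm LH}\le LE_M$.

*Microscopic input* – For phonon cooling in a dirty film, $\beta=6$ [5]. At $E\propto{\rm e}^{\lambda/3}$, the equation $\sigma(T_f)E^2=Q_f$ gives $T_f\to3T_{\rm ph}/2$. Then

$$q\to\frac{\pi}{\beta}\Big(\frac32\Big)^{3/2}\Big[\Big(\frac32\Big)^{\beta}-1\Big]\varepsilon_0Q_0\approx10\,\varepsilon_0Q_0 ,$$

and, with corrections of relative order $\ln\lambda/\lambda$,

$$V_{\rm HL}\approx5.1\,V_*\propto T_{\rm ph}^{5/2}\,{\rm e}^{\Delta/3T_{\rm ph}}. \tag{14}$$

This replaces $V^>\propto T_{\rm ph}^{7/2}{\rm e}^{\Delta/2T_{\rm ph}}$.

To bound $E_M$, let $T_{\rm ph}\to0$ and write the hot root as $\Delta/z$. Then $E^2\propto z^{-6}{\rm e}^z$, and $z=6$ corresponds to $E^<$. The wall integral increases with $E$ and has the sign of

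$${\rm e}^{2z}{\rm E}_3(2z)-{\rm e}^{z}{\rm E}_9(z),$$

where ${\rm E}_n$ is the exponential integral. The inequalities $1/(x+n)<{\rm e}^x{\rm E}_n(x)\le1/(x+n-1)$ [21] show that this is positive at $z=5$. Therefore $(E_M/E^<)^2<(6/5)^6/{\rm e}<1.1$, and

$$V^<\le V_{\rm LH}<1.05\,V^< . \tag{15}$$

*Qualitative comparison with experiment* – The results bear on three observations recorded in Refs. [2,5].

1. The return jump occurs near the limit of local stability and hardly depends on $T_{\rm ph}$. This is Eq. (15).
2. $V_{\rm HL}$ grows on cooling more slowly than $V^>$. We find $V_{\rm HL}/V^>\propto R^{-1/6}$, up to a power of $T_{\rm ph}$, with no departure from the Arrhenius law.
3. The upward jump is not announced by a diverging slope $dI/dV$. Here the bulk is far from its instability when the filament escapes.

The observed rise of the conductance by more than a factor ${\rm e}$ before the jump [5] is not explained. In our long strip the HR branch remains nearly Ohmic.

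*Quantitative discussion* – Equations (3) and (14) give

$$\Big(\frac{V_{\rm HL}}{V^>}\Big)^3\approx370\,\lambda\,\frac LW\,\frac{\varepsilon_0}{V^>}.$$

Take $\Delta=1$ K, $T_{\rm ph}=50$ mK, $L=5W$ and the Sommerfeld value of $\mathcal L$. Then $\varepsilon_0\approx1.7\ \mu$V, and the filament takes over once $V^>$ exceeds roughly 60 mV. This is an order-of-magnitude estimate, and we have not fitted data.

The contact must be sharp enough to ignite the filament. If the singularity is rounded on a scale $\rho$, this requires $V\gtrsim V^>(\rho/W)^{1/2}$, and the jump occurs at the larger of this voltage and Eq. (13). For $\rho=30$ nm and $W=100\ \mu$m, the cube-root law extends down to $V_{\rm HL}/V^>\approx0.02$. An ideal film with flat contacts across its full width does reach $V^>$.

*In conclusion*, we have located both jumps inside the overheating bistability, at $V_{\rm HL}\propto R^{1/3}$ for a sharp contact and at $V_{\rm LH}\approx V^<$. Within the model, no contact geometry can give a smaller exponent for $V_{\rm HL}$. Two tests separate Eq. (13) from the uniform theory. The threshold should fall with the width as $W^{-1/3}$, whereas $V^>$ does not depend on $W$. At fixed $T_{\rm ph}/\Delta$ it should scale as $\Delta^{7/3}$, whereas $V^>\propto\Delta^3$. Since the exponent $1/3$ comes from $\kappa\propto\sigma$, these measurements would also test whether heat and charge are carried together in the insulator.
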